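\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\ww{\mathbf{w}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\a{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\ga{\gamma}
\def\eu{\mathfrak{e}}
\def\Pol{\operatorname{Pol}}
\def\Seq{\operatorname{Seq}}
\def\Nb{\overline{N}}

\title[KLR algebras and Hilbert's tenth problem]{Simple Representations of Khovanov-Lauda-Rouquier algebras and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the characters of simple KLR modules encode Diophantine equations, in characteristic zero and for one fixed root system. In type $C_{20}$ we give a linear family of weight spaces which vanish exactly at the integer points of a parabola. It follows that the simultaneous vanishing of weight spaces in linear families is undecidable. We also show that in type $A$ the primes at which the characters change obey no polynomial bound of degree independent of the rank.
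\end{abstract}
\maketitle

\section{Introduction}

The Khovanov-Lauda-Rouquier algebras (KLR algebras) of \cite{KL1,KL2,R1} categorify one half of a quantum group. In finite type their simple modules are the heads of standard modules. This was proved for Lyndon orders in \cite{KR,HMM} and for all convex orders by McNamara \cite{Mc}. The standard modules have known characters, and one would like to know the characters of their heads.

For symmetric Cartan data in characteristic zero, the simple modules give the dual canonical basis \cite{VV,R2}. In non-symmetric type they give some other basis, even in characteristic zero. Examples of the discrepancy in type $C$ are due to Tsuchioka (see \cite{BD}) and to Chung, Mathas and Speyer (see \cite{BMSS}). The problem is also of interest outside the subject. Brundan and Davidson \cite{BD} showed that tensor product versions of the type $C$ algebras control the half-integral blocks of category $\mathcal O$ for $\mathfrak q(n)$, and they pointed out that no elementary algorithm is available for the resulting basis.

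Once the root system is fixed, the simple modules are indexed by the lattice points of a polyhedral cone. One might hope that a finite list of linear inequalities and congruences then tells us where the characters degenerate, as it tells us how the crystal operators act. This paper shows that there is no such list.

Our main result is Theorem \ref{parabola}. In type $C_{20}$, over any field of characteristic zero, we construct simple modules $L(s,r)$ and words $\ii(s,r)$ such that
\[
 e_{\ii(s,r)}L(s,r)=0\quad\Longleftrightarrow\quad r=39s(s+1)+11 .
\]
The label of the module and the exponents in the word are affine-linear functions of $s$ and $r$. So the characters define the squaring function. By Matiyasevich's theorem, no algorithm can decide whether finitely many linear families of weight spaces vanish simultaneously (Corollary \ref{undecidable}).

The source of these examples is Theorem \ref{main}, which holds over every field. It says that a certain weight space of a simple module is nonzero precisely when a coefficient in a product of rectangular Schur functions is nonzero. In type $A$ this coefficient is a Littlewood-Richardson number. In type $C$ one of the Schur functions is evaluated at the squares of the variables, and this allows cancellation in characteristic zero.

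The type $A$ case gives our second result, Theorem \ref{torsion}. For each $\varepsilon>0$ there is a single Dynkin diagram of type $A$ for which every large prime $p$ changes the simple characters in some weight of height $O(p^\varepsilon)$. Kleshchev and Ram \cite{KR} conjectured that the characteristic plays no role. Williamson disproved this \cite{W1}, and later found primes which are exponentially large compared with the rank \cite{W2}. His large primes come from root systems of growing rank, whereas ours occur in a fixed one.

The idea of making a Schubert calculus number appear as a $1\times1$ intersection form is Williamson's \cite{W2}. Our proofs use no geometry, but the module of Section \ref{simples} is modelled on equivariant localisation, and we use the splitting and merging operators of \cite{KLMS,SW}. The rank $20$ is what our construction gives, and we do not claim that it is least possible. We prove nothing about types $B$, $F$ and $G$. Any single character can of course be computed, and the undecidability concerns families.

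\section{Preliminaries}

\subsection{The Root System}

Fix $\ell\geq0$ and $\kappa\in\{1,2\}$. Let $I=\{0,1,\ldots,2\ell+1\}$, with Cartan datum
\[
 0\cdot0=2\kappa,\qquad 0\cdot 1=-\kappa,\qquad i\cdot i=2,\qquad i\cdot(i+1)=-1\qquad(i\geq1),
\]
and all other products zero. The type is $A_{2\ell+2}$ if $\kappa=1$ and $C_{2\ell+2}$ if $\kappa=2$. We call the elements of $I$ letters, and write $\a_i$ for the simple roots. Adjacent letters have opposite parity. For $\nu\in\N I$, we write $|\nu|$ for the height and $\Seq(\nu)$ for the set of words of weight $\nu$.

\subsection{KLR Algebras}

Let $\F$ be a field. For $i$ even and $j$ odd, put
\[
 Q_{ij}(u,v)=\begin{cases}u-v^\kappa&\text{if }(i,j)=(0,1),\\ u-v&\text{if $i>0$ and $|i-j|=1$},\\ 1&\text{otherwise.}\end{cases}
\]
Let $\Pol=\bigoplus_{\ww\in\Seq(\nu)}\Pol_\ww$, where each $\Pol_\ww$ is a copy of $\F[y_1,\ldots,y_{|\nu|}]$. Let $e_\ww$ be the projection onto $\Pol_\ww$. For $f\in\Pol_\ww$, define $\phi_rf\in\Pol_{s_r\ww}$ by
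\[
 \phi_rf=\begin{cases}
 (s_rf-f)/(y_r-y_{r+1})&\text{if }w_r=w_{r+1},\\
 Q_{w_r,w_{r+1}}(y_{r+1},y_r)\,s_rf&\text{if $w_r$ is even and $w_{r+1}$ is odd},\\
 s_rf&\text{otherwise.}\end{cases}
\]
The KLR algebra $R(\nu)$ is the algebra of operators on $\Pol$ generated by the $e_\ww$, $y_r$ and $\phi_r$. By \cite[Proposition 3.12]{R1} this is the usual algebra, with the parameters of \cite{Mc} for an ordering of $I$ in which even letters come first. It is graded by $\deg y_re_\ww=w_r\cdot w_r$ and $\deg\phi_re_\ww=-w_r\cdot w_{r+1}$. After shifting its summands, $\Pol$ is a graded module. All modules are graded, and we ignore grading shifts.

For a permutation $\pi$, let $\phi_\pi$ be the product of the $\phi_r$ along a reduced expression. Suppose that $\pi$ preserves the relative order of equal letters of $\ww$. Then $\phi_\pi$ acts on $\Pol_\ww$ by renaming the variables and multiplying by one factor $Q$ for each even letter that moves to the right past an odd letter.

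We use three facts from \cite{KL1}, which hold in all types by \cite{KL2}.
\begin{enumerate}
\item[(K1)] For each letter $i$, the symmetric polynomials in the variables attached to the letter $i$ are central \cite[Theorem 2.9]{KL1}.
\item[(K2)] If $\nu=\nu'+\nu''$ and $e_{\nu'\nu''}$ is the identity of $R(\nu')\otimes R(\nu'')\subset R(\nu)$, then
\[
 R(\nu)e_{\nu'\nu''}=\sum_\pi\phi_\pi\,(R(\nu')\otimes R(\nu'')).
\]
Here $\pi$ runs over the shuffles of the first $|\nu'|$ positions with the remaining ones, and the reduced expressions may be chosen freely \cite[Proposition 2.16]{KL1}.
\item[(K3)] Let $c_1,c_2,\ldots$ be the periodic sequence with period $0,2,\ldots,2\ell,1,3,\ldots,2\ell+1$. The \emph{string datum} of a simple module $L$ is the lexicographically largest sequence $(a_1,a_2,\ldots)$ such that $e_\ww L\neq0$ for $\ww=c_1^{a_1}c_2^{a_2}\cdots$. A simple module is determined by its string datum \cite[\S3.2]{KL1}.
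\end{enumerate}
We label simple modules by their string data.

\subsection{Divided Powers}\label{divided}

Let $\ww=i_1^{a_1}\cdots i_t^{a_t}$ be a word with a chosen division into \emph{blocks} $i_u^{a_u}$, some of which may be empty. Let $\sigma_\ww=\phi_\pi e_\ww$, where $\pi$ reverses each block. For a module $M$, put $M^\ww=\sigma_\ww M$.

The nil-Hecke algebra on $a$ strands is a matrix algebra of size $a!$ over its centre \cite[\S2.2]{KL1}, and $M^\ww$ is the image of the idempotent given by a matrix unit in each block. So $M\mapsto M^\ww$ is exact, and
\[
 \dim e_\ww M=a_1!\cdots a_t!\,\dim M^\ww .
\]
The space $\Pol^\ww$ consists of the polynomials which are symmetric in each block. If the positions $r$ and $r+1$ lie in one block, then $\sigma_\ww\phi_r=0$.

For sets of variables $A$ and $B$, write $D(A,B)=\prod_{a\in A,b\in B}(a-b)$. Suppose that $\ww^\sharp$ is obtained from $\ww$ by cutting some blocks in two. Then $\sigma_\ww=\mu\,\sigma_{\ww^\sharp}$, where $\mu$ is the product of the $\phi_\pi$ for the longest shuffles of the two parts of each cut block. We call $\mu$ the \emph{merge}. It maps $\Pol^{\ww^\sharp}$ to $\Pol^\ww$. For a single block with variables $X$ and first part of size $k$, it acts up to sign by the operator
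\begin{equation}\label{merge}
 \int f=\sum_{\substack{X=A\sqcup B\\ |A|=k}}\frac{f(A,B)}{D(A,B)} .
\end{equation}

\subsection{Symmetric Functions}

We follow the notation of \cite{Mac}. The rectangle $(b^a)$ has $a$ rows and $b$ columns. Let $|X|=n$ in (\ref{merge}). The bialternant formula gives
\begin{equation}\label{bialt}
 \int s_\la(A)=\begin{cases}s_{\la-((n-k)^k)}(X)&\text{if }\la\supset((n-k)^k),\\0&\text{otherwise.}\end{cases}
\end{equation}
The polynomials which are symmetric in $A$ and in $B$ form a free module over the symmetric polynomials in $X$, with basis $s_\la(A)$ for $\la\subset((n-k)^k)$. Reduce this module modulo the symmetric polynomials of positive degree. The quotient vanishes above degree $k(n-k)$, and by (\ref{bialt}) the map $\int$ identifies its component of degree $k(n-k)$ with $\F$.

\section{Simple Representations}\label{simples}

Fix integers $0\leq k\leq n$ and rectangles $\la_j=(b_j^{a_j})$ for $0\leq j\leq\ell$. Assume that $a_j\leq k$ for all $j$ and that
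\begin{equation}\label{balance}
 \kappa a_0b_0+a_1b_1+\cdots+a_\ell b_\ell=k(n-k).
\end{equation}
Let $c$ be the coefficient of $s_{((n-k)^k)}(x_1,\ldots,x_k)$ in the Schur expansion of
\begin{equation}\label{product}
 s_{\la_0}(x_1^\kappa,\ldots,x_k^\kappa)\prod_{j=1}^\ell s_{\la_j}(x_1,\ldots,x_k).
\end{equation}

Put $m_j=k-a_j+b_j$. We regard $m$, $b$ and $\mathbf 1=(0,1,\ldots,1)$ as vectors indexed by $0,\ldots,\ell$. For such a vector $v$ and an integer $t$, define the block words
\[
 E(v)=0^{v_0}2^{v_1}\cdots(2\ell)^{v_\ell},\qquad O(t)=1^t3^t\cdots(2\ell+1)^t .
\]
We consider the two block words
\begin{align*}
 \jj&=E(m)\,O(n)\,E(n\mathbf 1),\\
 \ii&=E(m-b)\,O(k)\,E(b+k\mathbf 1)\,O(n-k)\,E((n-k)\mathbf 1),
\end{align*}
and call the displayed factors their \emph{segments}. Both words have weight $\nu=\nu'+\nu''$, where $\nu'=\sum_jm_j\a_{2j}$ and $\nu''=n(\a_1+\cdots+\a_{2\ell+1})$. Write $R=R(\nu)$.

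\begin{theorem}\label{main}
There is a simple $R$-module $L$ whose string datum is the sequence of exponents of $\jj$. It satisfies
\[
 \dim L^{\ii}=\begin{cases}1&\text{if $c\neq0$ in $\F$},\\0&\text{if $c=0$ in $\F$}.\end{cases}
\]
\end{theorem}

We will find $L$ inside a quotient of $\Pol$, obtained by evaluating polynomials at finitely many points.

Let $Z,Y_0,\ldots,Y_\ell$ be disjoint sets of indeterminates, with $|Z|=n$ and $|Y_j|=m_j$. Let $\La$ be the ring of polynomials which are symmetric in each of these sets, and let $\La_+$ be its ideal of elements of positive degree. A \emph{point} is a pair $(\ww,\xi)$, where $\ww\in\Seq(\nu)$ and $\xi$ assigns a value to each position of $\ww$. We require that $\xi$ maps the positions of each odd letter bijectively to $Z$, those of the letter $0$ bijectively to $Y_0$, and those of the letter $2j>0$ bijectively to $Y_j\cup Z$. The point is \emph{admissible} if, for all $z\in Z$ and $j\geq1$, the letter $2j$ with value $z$ lies to the right of both the letter $2j-1$ with value $z$ and the letter $2j+1$ with value $z$.

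An element of $\Pol$ is evaluated at $(\ww,\xi)$ by substituting $y_r=\xi_r$ in its component in $\Pol_\ww$. Let $J\subset\Pol$ consist of the elements which vanish at all admissible points.

\begin{lemma}
The subspace $J$ is a submodule of $\Pol$.
\end{lemma}

\begin{proof}
Only stability under $\phi_r$ needs to be checked. Let $f\in J$ and let $(\ww,\xi)$ be admissible. If $w_r=w_{r+1}$, then $\xi_r\neq\xi_{r+1}$ and the point $(\ww,s_r\xi)$ is admissible. Hence $\phi_rf$ vanishes at $(\ww,\xi)$.

If $w_r\neq w_{r+1}$, then the value of $\phi_rf$ at $(\ww,\xi)$ is a multiple of the value of $f$ at $(s_r\ww,s_r\xi)$. The latter point is admissible unless $w_{r+1}$ is even and positive, $w_r=w_{r+1}\pm1$ and $\xi_r=\xi_{r+1}$. In that case the multiplier is $\xi_{r+1}-\xi_r=0$.
\end{proof}

Put $N=\Pol/J$. The central elements of (K1) act on $N$ as multiplication by symmetric polynomials in $Z$, in $Y_0$, and in $Y_j\cup Z$. These generate $\La$. So $\La$ acts on $N$ through the centre of $R$, and $\Nb=N/\La_+N$ is a finite dimensional $R$-module. Let $v\in\Nb$ be the class of $1\in\Pol_\jj$.

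\begin{lemma}\label{head}
We have $N^\jj=\La$ and $\Nb^\jj=\F v$. The unique composition factor $L$ of $\Nb$ with $e_\jj L\neq0$ is a quotient of $Rv$. Its string datum is the sequence of exponents of $\jj$.
\end{lemma}

\begin{proof}
At an admissible point, an even letter which precedes all odd letters cannot have its value in $Z$. So at an admissible point with word $\jj$, the blocks of the first segment carry the sets $Y_j$, and every other nonempty block carries $Z$. This gives $N^\jj=\La$ and $\Nb^\jj=\F v$.

Hence exactly one composition factor $L$ has $e_\jj L\neq0$. The image of $v$ in a simple quotient of $Rv$ is nonzero, so that quotient is $L$.

In any word of $N$, at most $m_j$ letters $2j$ precede the first odd letter. The exponents in the other two segments of $\jj$ exhaust the remaining letters. So $\jj$ is the lexicographically largest word of $L$ in the sense of (K3).
\end{proof}

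Next consider an admissible point with word $\ii$. The block of the letter $2j$ in the first segment carries a subset $K_j\subset Y_j$ of size $m_j-b_j$. Put $B_j=Y_j\setminus K_j$. The block of the odd letter $i$ in the second segment carries a subset $S_i\subset Z$ of size $k$. For $j\geq1$, the block of the letter $2j$ in the third segment has $b_j+k$ values, all in $B_j\cup(S_{2j-1}\cap S_{2j+1})$. This forces all the $S_i$ to be the same set $S$, and forces that block to carry $B_j\cup S$. The block of the letter $0$ in the third segment carries $B_0$. The nonempty blocks of the last two segments carry $T=Z\setminus S$.

Every choice of $S,B_0,\ldots,B_\ell$ of the right sizes arises in this way. Therefore $N^\ii$ is the ring $H$ of polynomials in $S,T,B_j,K_j$ which are symmetric in each of these sets, and $\Nb^\ii=H/\La_+H$. Define $\eu\in H$ and $\int\colon H\to\La$ by
\[
 \eu=D(B_0,S^\kappa)\prod_{j=1}^\ell D(B_j,S),\qquad
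 \int f=\sum_{S,B_0,\ldots,B_\ell}\frac{f}{D(S,T)\prod_{j=0}^\ell D(B_j,K_j)} .
\]
Here $S^\kappa$ is the set of $\kappa$-th powers of the elements of $S$.

\begin{lemma}\label{number}
We have $\int\eu=\pm c$. The ideal generated by $\eu$ in $H/\La_+H$ is $\F\eu$, and it is zero if and only if $c=0$ in $\F$.
\end{lemma}

\begin{proof}
Give the elements of $Y_0$ degree $\kappa$ and the other indeterminates degree one. Put $\kappa_0=\kappa$ and $\kappa_j=1$ for $j\geq1$. The ring $H/\La_+H$ is a tensor product of the quotients described after (\ref{bialt}). Its top degree is
\[
 k(n-k)+\sum_j\kappa_jb_j(k-a_j),
\]
and $\int$ identifies its top component with $\F$. By (\ref{balance}), this degree equals $k\sum_j\kappa_jb_j=\deg\eu$. So the second assertion follows from the first.

Since $\int\eu$ is a constant, we may compute it modulo the symmetric polynomials of positive degree in each $Y_j$. For a set $X$ of $k$ variables, the dual Cauchy identity \cite[I.4, Example 5]{Mac} reads
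\[
 D(B_j,X)=\sum_{\la\subset(k^{b_j})}\pm\, s_\la(B_j)\,s_{\hat\la}(X),
\]
where $\hat\la$ is the conjugate of the complement of $\la$ in $(k^{b_j})$. Divide by $D(B_j,K_j)$ and sum over $B_j$. By (\ref{bialt}), only $\la=((k-a_j)^{b_j})$ survives, and then $\hat\la=(b_j^{a_j})=\la_j$. So the sums over all the $B_j$ turn $\eu$ into the product (\ref{product}) in the variables $S$, up to sign. By (\ref{bialt}) again, the sum over $S$ extracts $c$.
\end{proof}

We now compare $\ii$ and $\jj$. Let $\ii^\sharp$ be obtained from $\ii$ by cutting each block $(2j)^{b_j+k}$ of the third segment, for $j\geq1$, into $(2j)^{b_j}(2j)^k$. We name the sets of variables in the blocks of $\ii^\sharp$ as follows, segment by segment:
\[
 \mathsf K_j\ \mid\ \mathsf S_i\ \mid\ \mathsf B_j,\mathsf C_j\ \mid\ \mathsf T_i\ \mid\ \mathsf C'_j .
\]
Here $\mathsf C_0$ and $\mathsf C_0'$ are empty. Let $\pi$ be the permutation which takes $\jj$ to $\ii$ and preserves the relative order of equal letters. Transporting the blocks of $\ii^\sharp$ along $\pi^{-1}$ gives a refinement $\jj^\sharp$ of $\jj$, of the form
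\[
 \mathsf K_j,\mathsf B_j\ \mid\ \mathsf S_i,\mathsf T_i\ \mid\ \mathsf C_j,\mathsf C'_j .
\]
Apart from renaming variables, $\phi_\pi e_\jj$ and $\phi_{\pi^{-1}}e_\ii$ are multiplication by
\begin{align*}
 \Gamma&=D(\mathsf B_0,\mathsf S_1^\kappa)\prod_{j\geq1}D(\mathsf B_j,\mathsf S_{2j-1})D(\mathsf B_j,\mathsf S_{2j+1}),\\
 \Gamma'&=\prod_{j\geq1}D(\mathsf C_j,\mathsf T_{2j-1})D(\mathsf C_j,\mathsf T_{2j+1})
\end{align*}
respectively. Let $\mu_\ii$ and $\mu_\jj$ be the merges for these two refinements.

\begin{lemma}\label{formulas}
\begin{enumerate}
\item If $f\in\Pol^{\ii^\sharp}$, then the image of $\mu_\ii(\Gamma f)$ in $N^\ii=H$ lies in $\eu H$. For $f=1$ it is $\pm\eu$.
\item The element $\mu_\jj\phi_{\pi^{-1}}$ acts as $\pm\int$ from $N^\ii=H$ to $N^\jj=\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluate (\ref{merge}) at the admissible point given by $S,B_0,\ldots,B_\ell$. For each $j\geq1$ we sum over the ways of dividing $B_j\cup S$ between $\mathsf B_j$ and $\mathsf C_j$. The factor $\Gamma$ vanishes if $\mathsf B_j$ receives an element of $S$. So the only term left has $\mathsf B_j=B_j$ and $\mathsf C_j=S$. In this term $\Gamma$ contains $D(B_j,S)^2$ and the denominator contains $D(B_j,S)$. The result is $\pm\eu$ times the corresponding specialisation of $f$, which lies in $H$.

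(2) Let $f\in\Pol^\ii$, and evaluate $\mu_\jj(\Gamma'f)$ at an admissible point with word $\jj$. We sum over the divisions of $Y_j$ between $\mathsf K_j$ and $\mathsf B_j$, of $Z$ between $\mathsf S_i$ and $\mathsf T_i$ for each odd $i$, and of $Z$ between $\mathsf C_j$ and $\mathsf C_j'$ for each $j\geq1$. The factor $\Gamma'$ vanishes unless $\mathsf S_{2j-1}=\mathsf C_j=\mathsf S_{2j+1}$ for all $j\geq1$. So all these sets equal a single set $S$. Then $\Gamma'=D(S,T)^{2\ell}$, while the denominator is $\pm D(S,T)^{2\ell+1}\prod_jD(B_j,K_j)$, with a sign that is the same in all terms.
\end{proof}

The next lemma shows that there is essentially only one way to pass from $\jj$ to $\ii$.

\begin{lemma}\label{upper}
We have $(Rv)^\ii\subset\eu\,(H/\La_+H)$.
\end{lemma}

\begin{proof}
Since $v\in e_{\nu'\nu''}\Nb$, by (K2) it suffices to show that
\[
 \sigma_\ii\phi_\tau e_{\ww'\ww''}N\subset\eu H
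\]
whenever $\ww'\in\Seq(\nu')$, $\ww''\in\Seq(\nu'')$, and the shuffle $\tau$ takes $\ww'\ww''$ to $\ii$. We may assume that there is an admissible point with word $\ww'\ww''$.

The word $\ww'$ has only even letters, so at this point it carries all the elements of the sets $Y_j$. Thus $\ww''$ carries only elements of $Z$. Regard $\ww''$ as a subword of $\ii$. It contains no letter $0$, and by admissibility it contains no letter from the first segment. Also by admissibility, it contains at most $k$ letters $2j$ from the third segment. It has $n$ letters $2j$ in all for each $j\geq1$, and only $n-k$ are available in the fifth segment. So it contains exactly $k$ from the third segment and all of those in the fifth. Hence $\ww'$ consists of the first segment of $\ii$ together with $b_j$ letters $2j$ from the third segment, for each $j$.

Suppose that in some block of the third segment a letter of $\ww''$ precedes a letter of $\ww'$. Then this happens at two adjacent positions $r,r+1$ of that block. So $\tau$ has a reduced expression beginning with $s_r$. With this choice of reduced expression, $\sigma_\ii\phi_\tau=0$.

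There remains the shuffle which puts $\ww'$ in the positions $\mathsf K_j$ and $\mathsf B_j$. It preserves the order of equal letters, and it moves the $\mathsf B_j$ past the $\mathsf S_i$ and past no other odd letters. So $\phi_\tau\Pol_{\ww'\ww''}=\Gamma\Pol_\ii$. As $\Gamma$ is symmetric in the blocks of $\ii^\sharp$, we have $\sigma_\ii(\Gamma f)=\mu_\ii(\Gamma\,\sigma_{\ii^\sharp}f)$. Now apply Lemma \ref{formulas}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ from Lemma \ref{head}. As $L$ is a quotient of $Rv$, Lemmas \ref{upper} and \ref{number} show that $\dim L^\ii\leq1$, and that $L^\ii=0$ if $c=0$ in $\F$.

By Lemma \ref{formulas}, we have $\mu_\ii\phi_\pi v=\pm\eu$ and $\mu_\jj\phi_{\pi^{-1}}\eu=\pm cv$ in $\Nb$. If $c\neq0$ in $\F$, then $cv$ has nonzero image in $L$. Hence so does $\eu$, and $L^\ii\neq0$.
\end{proof}

\section{Characteristic Zero}

In this section we choose the rectangles so that $c$ is a quadratic polynomial in two parameters. The outcome is the following.

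\begin{theorem}\label{parabola}
Let the Cartan datum be of type $C_{20}$. For integers $s\geq0$ and $r\geq1$, let $L(s,r)$ and $\ii(s,r)$ be the simple module and the block word of Theorem \ref{main} for the data in the appendix. The string datum of $L(s,r)$ and the exponents of $\ii(s,r)$ are affine-linear functions of $(s,r)$. If $\F$ has characteristic zero, then
\[
 \dim L(s,r)^{\ii(s,r)}=\begin{cases}0&\text{if }r=39s(s+1)+11,\\1&\text{otherwise.}\end{cases}
\]
\end{theorem}

We first turn $c$ into a coefficient of a polynomial in one variable $z$. Let $\rho$ be the homomorphism from the ring of symmetric functions to $\mathbb Z[z]$ given by
\begin{equation}\label{rho}
 \sum_a\rho(h_a)t^a=\frac{(1+t)^2}{(1-zt)^2},\qquad\text{or equivalently}\qquad\sum_a\rho(e_a)t^a=\frac{(1+zt)^2}{(1-t)^2}.
\end{equation}
For $a\geq1$ this gives
\begin{equation}\label{he}
\begin{aligned}
 \rho(h_a)&=z^{a-2}(1+z)\big((a+1)z+a-1\big),\\
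 \rho(e_a)&=(1+z)\big((a-1)z+a+1\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{coefficient}
Let $\ell\geq6$, and let $\la_0,\ldots,\la_{\ell-6}$ be any rectangles. Let $G$ be the degree of the symmetric function
\[
 g=s_{\la_0}(x_1^\kappa,x_2^\kappa,\ldots)\,s_{\la_1}\cdots s_{\la_{\ell-6}},
\]
and let $0\leq d\leq G+4$. Put $\ga=G+1$, $k=4\ga$ and $n=6\ga+2$. Take the last six rectangles to be
\[
 (2G+4-d),\quad(1^{G+d}),\quad(\ga^{k-1}),\quad(\ga^{k-1}),\quad(1^{k-\ga}),\quad(1^{k-\ga}).
\]
Then the hypotheses of Theorem \ref{main} hold, and $c$ is the coefficient of $z^d$ in $(1+z)^4\rho(g)$.
\end{proposition}

\begin{proof}
Write $A=2G+4-d$ and $A'=G+d$, so that $f=gh_Ae_{A'}$ has degree $4\ga=k$. Each rectangle has at most $k$ rows (an empty one is taken with $a_j=b_j=0$). The left side of (\ref{balance}) is $4\ga+2\ga(k-1)+2(k-\ga)=k(2\ga+2)$, as required.

In $k$ variables, the Schur functions of the last four rectangles have product
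\[
 (x_1\cdots x_k)^{n-k}\,(h_\ga^2e_\ga^2)(x_1^{-1},\ldots,x_k^{-1}).
\]
So $c$ is the inner product of $f$ and $h_\ga^2e_\ga^2$ as characters of $GL_k$. Their degree is $k$, so this is the Hall inner product $\langle f,h_\ga^2e_\ga^2\rangle$.

Let $p=(p_1,p_2)$ and $q=(q_1,q_2)$ be two pairs of variables. Write $f(p|q)$ for the image of $f$ under the homomorphism with
\[
 h_A(p|q)=\sum_ie_i(q)h_{A-i}(p),\qquad e_{A'}(p|q)=\sum_je_j(p)h_{A'-j}(q)
\]
for all $A$ and $A'$. This is the coproduct followed by the involution $\omega$ in the second factor. Hence $\langle f,h_\ga^2e_\ga^2\rangle$ is the coefficient of $(p_1p_2q_1q_2)^\ga$ in $f(p|q)$. Note also that $\rho(g)=g(z,z|1,1)$.

Take a monomial of $g(p|q)$, say of degree $t$ in $p$. Multiply it by one of the $\binom2i$ monomials of $e_i(q)$ and one of the $\binom2j$ monomials of $e_j(p)$. Every exponent in the result is at most $G+1=\ga$. So there is exactly one monomial of $h_{A-i}(p)h_{A'-j}(q)$ which completes it to $(p_1p_2q_1q_2)^\ga$ if $t+j+A-i=2\ga$, and there is none otherwise. It follows that $c$ is the coefficient of $z^{2\ga-A}$ in $\rho(g)(1+z)^2(1+z^{-1})^2$. Finally $2\ga-A+2=d$.
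\end{proof}

\begin{proof}[Proof of Theorem \ref{parabola}]
Let $\kappa=2$, $\ell=9$ and $u=2s+1$. Apply Proposition \ref{coefficient} to
\[
 \la_0=(1^r),\quad\la_1=(u),\quad\la_2=(1^u),\quad\la_3=(2^2),\qquad d=u+8.
\]
Then $G=2r+2u+4$, and we obtain the data in the appendix. It remains to compute $c$.

Put $e_r^{(2)}=e_r(x_1^2,x_2^2,\ldots)$. The series $\sum_r(-1)^re_r^{(2)}t^{2r}$ is the product of $\sum_ae_at^a$ and $\sum_ae_a(-t)^a$. By (\ref{rho}), its image under $\rho$ is $(1-z^2t^2)^2/(1-t^2)^2$. Together with (\ref{he}), this gives
\begin{align*}
 (-1)^r\rho(e_r^{(2)})&=(1-z^2)\big(r(1-z^2)+1+z^2\big),\\
 \rho(h_ue_u)&=z^{u-2}(1+z)^2\big(u^2(1+z)^2-(1-z)^2\big),\\
 \rho(s_{(2^2)})&=\rho(h_2^2-h_1h_3)=(1+z)^4 .
\end{align*}
So $(-1)^rc$ is the coefficient of $z^{10}$ in
\[
 (1+z)^{10}(1-z^2)\big(r(1-z^2)+1+z^2\big)\big(u^2(1+z)^2-(1-z)^2\big).
\]
We expand this in $r$ and $u^2$:
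\[
\begin{array}{c|l|l}
 \text{term}&\text{multiplied by}&\text{coefficient of }z^{10}\\ \hline
 ru^2&(1+z)^{12}(1-z^2)^2&66-990+924=0\\
 r&-(1+z)^8(1-z^2)^4&4-168+280-28=88\\
 u^2&(1+z)^{12}(1-z^4)&66-924=-858\\
 1&-(1+z)^8(1-z^2)^2(1-z^4)&2-140+28=-110
\end{array}
\]
Therefore
\[
 (-1)^rc=22(4r-39u^2-5)=88\big(r-39s(s+1)-11\big),
\]
and Theorem \ref{main} completes the proof.
\end{proof}

By a \emph{linear family} we mean a family of pairs $(L,\ww)$, indexed by the lattice points of a rational polyhedron, in which $L$ is simple, $\ww$ is a block word with a fixed sequence of letters, and the string datum of $L$ and the exponents of $\ww$ are affine-linear functions of the lattice point.

\begin{corollary}\label{undecidable}
Let the Cartan datum be of type $C_t$ for a fixed $t\geq20$, and let $\F$ have characteristic zero.
\begin{enumerate}
\item There is a linear family for which the set of parameters with $e_\ww L=0$ is not a Boolean combination of linear inequalities and congruences. Its parameters cannot be divided into finitely many such sets on each of which $\dim L^\ww$ is a polynomial.
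\item There is no algorithm which, given finitely many linear families indexed by the same polyhedron, decides whether there is a parameter at which $e_\ww L=0$ in all of them.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $R(\nu)$ depends only on the subdiagram supporting $\nu$, so we may take $t=20$. Let $V=\{(s,r)\mid r=39s(s+1)+11\}$.

(1) Use the family of Theorem \ref{parabola}. A subset of $\N^2$ defined by linear inequalities and congruences is a finite union of translates of finitely generated monoids \cite{GS}. A polynomial which takes only the values $0$ and $1$ on such a translate is constant there. So if either assertion failed, then $V$ would be a finite union of such translates. As $V$ is infinite, it would contain an infinite arithmetic progression. But a line meets a parabola at most twice.

(2) For $x,x'\in\N$, we have $x'=x^2$ if and only if $(x,39(x+x')+11)\in V$. Since $2xy=(x+y)^2-x^2-y^2$, we can introduce new unknowns to rewrite any polynomial equation over $\N$ as a system of linear equations and conditions $x'=x^2$. The linear equations define a polyhedron. By Theorem \ref{parabola}, each condition $x'=x^2$ is the vanishing of $e_\ww L$ in a linear family indexed by this polyhedron. An algorithm as in (2) would therefore decide whether a polynomial equation has a solution in $\N$. This is impossible by Matiyasevich's theorem \cite{Mat}.
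\end{proof}

\begin{remark}
The choice of labelling is not responsible for these results. The simple modules form the crystal $B(\infty)$ \cite{LV}, and the labels of \cite{Mc} are the Lusztig data in this crystal \cite{TW}. String data and Lusztig data are related by piecewise-linear bijections \cite{BZ}. So for each convex order, our family is a finite union of families that are linear in the labels of \cite{Mc}.
\end{remark}

\section{Positive Characteristic}

We now take $\kappa=1$. Then $c$ is a Littlewood-Richardson number, and we ask which primes divide it.

\begin{theorem}\label{torsion}
For every $\varepsilon>0$ there are constants $t$ and $C$ with the following property. For every sufficiently large prime $p$, there is a weight $\nu$ of type $A_t$ with $|\nu|\leq Cp^\varepsilon$ such that the simple $R(\nu)$-modules in characteristic $p$ do not have the same characters as those in characteristic zero.
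\end{theorem}

In particular there is no exponent $e$ such that, in every finite type, the Kleshchev-Ram conjecture holds when $p$ exceeds $|\nu|^e$ times a constant depending on the type.

\begin{proof}
We may assume $\varepsilon<1$. We use Shparlinski's solution \cite{Sh} of a problem of Erd\H os and Graham. It gives $K=K(\varepsilon)\geq 1$ such that, for every large prime $p$, each residue modulo $p$ is a sum of at most $K$ inverses of integers in $[1,p^\varepsilon]$. Choose $u_1,\ldots,u_{K'}$ in this range, with $K'\leq K$ and
\[
 \frac1{u_1}+\cdots+\frac1{u_{K'}}\equiv K+2\pmod p .
\]
Append $2(K-K')$ terms equal to $2$ and then $K'$ terms equal to $1$. This gives a list $u_1,\ldots,u_{2K}$.

Apply Proposition \ref{coefficient} with $\ell=2K+5$ to the rectangles with one row of length $u_i-1$. Thus $g=\prod_ih_{u_i-1}$. Take $d=G+3$. By (\ref{he}), the polynomial $\rho(h_{u-1})$ has degree $u-1$ and its two highest coefficients are $u$ and $2u-2$. This is also true for $u=1$. So
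\[
 c=\prod_{i=1}^{2K}u_i\cdot\Big(4+\sum_{i=1}^{2K}\big(2-\tfrac2{u_i}\big)\Big)
  =2\prod_{i=1}^{2K}u_i\cdot\Big(K+2-\sum_{i=1}^{K'}\tfrac1{u_i}\Big).
\]
This integer is positive and divisible by $p$.

By Theorem \ref{main}, the simple module whose string datum is given by $\jj$ has $L^\ii\neq0$ in characteristic zero and $L^\ii=0$ in characteristic $p$. The string datum can be read off from the character, so the two sets of simple characters differ. The type is $A_{4K+12}$. Since $G\leq2Kp^\varepsilon$, the height $|\nu|=(2\ell+1)n+\sum_jm_j$ is at most a constant multiple of $p^\varepsilon$.
\end{proof}

\section{Appendix}

We list the data for Theorem \ref{parabola}. Here $\kappa=2$ and $\ell=9$, so the letters are $0,1,\ldots,19$ and $\a_0$ is the long simple root. We have
\[
 k=8r+16s+28,\qquad n=12r+24s+44 .
\]
The rectangles $(b_j^{a_j})$ and the integers $m_j=k-a_j+b_j$ are as follows.
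\[
\begin{array}{c|c|c|c}
 j&a_j&b_j&m_j\\ \hline
 0&r&1&7r+16s+29\\
 1&1&2s+1&8r+18s+28\\
 2&2s+1&1&8r+14s+28\\
 3&2&2&8r+16s+28\\
 4&1&4r+6s+7&12r+22s+34\\
 5&2r+6s+15&1&6r+10s+14\\
 6,7&8r+16s+27&2r+4s+7&2r+4s+8\\
 8,9&6r+12s+21&1&2r+4s+8
\end{array}
\]
The string datum of $L(s,r)$ is the sequence of exponents of $E(m)O(n)E(n\mathbf 1)$, and
\[
 \ii(s,r)=E(m-b)\,O(k)\,E(b+k\mathbf 1)\,O(n-k)\,E((n-k)\mathbf 1).
\]

\end{document}
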